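\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\D}{\mathcal D}
\newcommand{\SM}{\mathrm{SM}}
\newcommand{\eid}{\stackrel{d}{=}}

\title{The functional limits of partial maxima of stationary sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all processes that arise as limits of the normalized partial maxima of a stationary sequence, with no assumption on its dependence or its tails. Degenerate cases aside, they are the nondecreasing self-affine processes whose first passage time over each level has, given the path after the passage, a nonincreasing density. This property is equivalent to stationarity of the max-increments, and every such process is the restriction of a stationary self-affine random sup measure. This answers a question of Lacaux and Samorodnitsky. We also find how much memory the limits require. For functions of an i.i.d.\ sequence, a coupling rate $o(1/n)$ allows only the classical extremal processes, while any rate $r_n$ with $nr_n\to\infty$ allows every limit. As applications, we represent all self-similar Fr\'echet processes with stationary max-increments and obtain an infinite-dimensional family of limits with Poisson record values.
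\end{abstract}

\section{Introduction}\label{s:intro}

Consider a stationary sequence $(X_1,X_2,\ldots)$ of real random variables, with partial maxima $M_n=X_1\vee\cdots\vee X_n$. A basic problem of extreme value theory is to find all processes $Y$ that can appear in a statement of the form
\begin{equation}\label{e:conv}
\Bigl(\frac{M_{\lfloor nt\rfloor}-b_n}{a_n},\ t>0\Bigr)\Rightarrow\bigl(Y(t),\ t>0\bigr),
\end{equation}
where $a_n>0$ and $b_n\in\R$. For i.i.d.\ sequences these are the classical extremal processes of the Fr\'echet, Gumbel and Weibull types \cite{L64}. The usual mixing conditions add nothing to this list; see \cite{LLR}.

Long range dependence does add to it. Owada and Samorodnitsky \cite{OS} found stationary stable sequences for which the limit is
\begin{equation}\label{e:Zab}
Z_{\alpha,\beta}(t)=Z_\alpha(t^\beta),\qquad t>0,
\end{equation}
where $Z_\alpha$ is the classical $\alpha$-Fr\'echet extremal process and $1/2<\beta<1$. Many further limit theorems under long memory have since been proved, in the Fr\'echet domain \cite{SW,DW,BW} and in the Gumbel domain \cite{CS1,CS2,C}. Each of them treats a particular model, and the class of all limits has not been identified.

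Two general facts about this class are known. On the one hand, it is shown in \cite{OS} that a limit in \eqref{e:conv} with $b_n\equiv0$ must be self-similar and have \emph{stationary max-increments}. The latter property asserts that certain couplings exist, and it does not tell us how to find them. On the other hand, O'Brien, Torfs and Vervaat \cite{OTV} studied a stronger mode of convergence, in which maxima are taken over all intervals at once. The limits are then the stationary self-affine \emph{random sup measures} $W$, and each of them gives a limit $Y(t)=W((0,t])$ in \eqref{e:conv}. Given only $Y$, however, it is hard to tell whether such a $W$ exists. For the process \eqref{e:Zab}, one was constructed by Lacaux and Samorodnitsky \cite{LS} from the range of a stable subordinator, and a different one appears in \cite{MS,DW}. Section~2 of \cite{LS} poses the question of whether every self-similar process with stationary max-increments has such an extension; see also Remark~3.3 in \cite{OS}.

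Our first task is to close the gap between these two facts, with a criterion that can be checked from the law of $Y$. We prove that a nondegenerate process is a limit in \eqref{e:conv} if and only if it is self-affine and, for every level $x$ and every measurable set of paths $B$, the function
\[
t\mapsto P\bigl(T_x\le t,\ Y(T_x+\cdot)\in B\bigr)
\]
is concave. Here $T_x$ is the time at which $Y$ passes over $x$. This is Theorem~\ref{t:types}, the functional extremal types theorem for arbitrary stationary sequences. Along the way we answer the question of \cite{LS} in the affirmative (Corollary~\ref{c:LS}).

The necessity of a concavity condition is familiar from Palm theory; see, for instance, \cite{M}. For the hitting time of a single rare set, Kupsa and Lacroix \cite{KL} showed that concavity is essentially the only restriction on the limit law. In \eqref{e:conv} one sequence has to produce the passage times over all levels with a prescribed joint law. The new point is that conditioning on the path after the passage captures every restriction this imposes.

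Our second task is to find how much memory is needed for the nonclassical limits. We consider functions of an i.i.d.\ sequence of innovations, and measure memory by the probability that the present value changes when the innovations at lags $n$ and beyond are resampled. If this probability is $o(1/n)$, a standard blocking argument leaves only the classical limits. Theorem~\ref{t:memory} shows that the transition is abrupt: a bound as small as $(\log\log n)/n$ is already compatible with \emph{every} limit.

The next section collects definitions and two preliminary facts. In Section~\ref{s:chain} we characterize the partial maxima of stationary sequences exactly, before any limit is taken, by constructing a Markov chain. Section~\ref{s:ext} contains the extension theorem and the description of the limits, and Section~\ref{s:memory} deals with the length of memory. In Section~\ref{s:classes} we apply the results to Fr\'echet processes and to processes whose passage times have independent increments.

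\section{Background}\label{s:back}

Let $\D$ be the set of nondecreasing right-continuous real functions on $(0,\infty)$, with the cylindrical $\sigma$-field. Unless stated otherwise, a process is a random element of $\D$. We call $Y$ \emph{proper} if each $Y(t)$ has a nondegenerate law and the paths are not almost surely constant. (A process with constant paths is trivially a limit: take $X_k\equiv Y(1)$.) We understand \eqref{e:conv} as convergence of the finite-dimensional distributions at the times at which $Y$ is almost surely continuous. This is implied by convergence in any of the Skorohod topologies.

A process $Y$ is \emph{self-affine} if
\begin{equation}\label{e:sa}
\bigl(Y(ct),\ t>0\bigr)\eid\bigl(\gamma_c(Y(t)),\ t>0\bigr)\qquad\text{for all }c>0,
\end{equation}
where $(\gamma_c)$ is one of the groups
\begin{equation}\label{e:groups}
\gamma_c(x)=x_*+c^H(x-x_*)\quad(H\ne0,\ x_*\in\R),\qquad \gamma_c(x)=x+\kappa\log c\quad(\kappa>0).
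\end{equation}
In the first case with $x_*=0$, it is \emph{$H$-self-similar}. Following \cite{OS}, we say that $Y$ has \emph{stationary max-increments} if for each $r>0$ it can be coupled with a process $Y^{(r)}\eid Y$ so that
\begin{equation}\label{e:smi}
\bigl(Y(r+t),\ t>0\bigr)\eid\bigl(Y(r)\vee Y^{(r)}(t),\ t>0\bigr).
\end{equation}

The first preliminary fact is a version of Lamperti's theorem \cite{L62}. We include a proof, since we allow all affine normalizations.

\begin{proposition}\label{p:lamperti}
A proper limit in \eqref{e:conv} is self-affine.
\end{proposition}

\begin{proof}
Let $C$ be the set of times at which $Y$ is almost surely continuous; its complement is countable. Fix $c>0$ and put $n'=\lfloor cn\rfloor$. Jointly over finitely many $t$ with $t,ct\in C$,
\[
\frac{M_{\lfloor n't\rfloor}-b_{n'}}{a_{n'}}\Rightarrow Y(t)
\qquad\text{and, by monotonicity,}\qquad
\frac{M_{\lfloor n't\rfloor}-b_{n}}{a_{n}}\Rightarrow Y(ct).
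\]
By the convergence of types theorem (Proposition~0.2 in \cite{R}), $a_{n'}/a_n$ has a limit in $(0,\infty)$ and $(b_{n'}-b_n)/a_n$ has a finite limit. Together with right continuity, this gives \eqref{e:sa} for some increasing affine map $\gamma_c$. In particular $C$ is scale invariant, so $C=(0,\infty)$.

The map $\gamma_c$ is the only increasing affine map taking the law of $Y(1)$ to that of $Y(c)$. Hence $\gamma_{cd}=\gamma_c\gamma_d$ and, by convergence of types again, $c\mapsto\gamma_c$ is continuous. Such a group has one of the forms \eqref{e:groups}, a priori with $\kappa\in\R$. As $Y$ is nondecreasing and not almost surely constant, $\kappa\le0$ is impossible.
\end{proof}

We now recall sup measures, referring to \cite{OTV,V} for details. It is convenient to work on the whole line. A \emph{sup measure} is a set function $m(B)=\sup_{t\in B}f(t)$, $B\subseteq\R$, where $f:\R\to[-\infty,\infty]$ is upper semicontinuous. The space $\SM$ of sup measures is compact and metrizable in the sup vague topology, in which $m_n\to m$ means that
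\begin{equation}\label{e:supvague}
\limsup_{n} m_n(K)\le m(K)\ \text{ for compact }K,\qquad
\liminf_{n} m_n(G)\ge m(G)\ \text{ for open }G.
\end{equation}
It follows from \eqref{e:supvague} and upper semicontinuity that $(a,m)\mapsto m(a+\cdot)$ is jointly continuous.

A \emph{random sup measure} $W$ is a random element of $\SM$. It is \emph{stationary} if $W(a+\cdot)\eid W$ for all $a\in\R$, and \emph{self-affine} if $W(c\,\cdot)\eid\gamma_c\circ W$ for all $c>0$. The paths of $t\mapsto W((0,t])$ are nondecreasing and right-continuous. We say that $W$ \emph{extends} $Y$ if
\[
\bigl(W((0,t]),\ t>0\bigr)\eid\bigl(Y(t),\ t>0\bigr).
\]
The second preliminary fact is also essentially known; compare \cite{OTV}.

\begin{proposition}\label{p:limit}
\emph{(a)} If $W$ is stationary and $a<b$, then $W((a,b))=W([a,b])$ almost surely.

\emph{(b)} Let $h_n\downarrow0$, and let $W_n$ be random sup measures with $W_n(h_n+\cdot)\eid W_n$. Every subsequential weak limit $W$ of $(W_n)$ is stationary. Along the same subsequence, the values of $W_n$ on finitely many bounded intervals of positive length converge jointly in law to those of $W$.
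\end{proposition}

\begin{proof}
Choose a continuity point $l\in(0,b-a)$ of the monotone function $l\mapsto E\arctan W((0,l))$. For $\eta>0$,
\[
W((0,l))\le W([0,l])\le W((-\eta,l+\eta))\eid W((0,l+2\eta)),
\]
so $W((0,l))=W([0,l])$ almost surely. Applying this to the intervals $(a,a+l)$ and $(b-l,b)$ proves (a).

In (b), the law of $W_n$ is invariant under the shift by $h_n\lfloor a/h_n\rfloor\to a$. Joint continuity of the shift shows that $W$ is stationary. If $I$ is an interval with endpoints $a<b$, then by \eqref{e:supvague} the map $m\mapsto m(I)$ is continuous at every $m$ with $m((a,b))=m([a,b])$. The last claim thus follows from (a).
\end{proof}

Part (b) applies, in particular, to the empirical sup measures
\begin{equation}\label{e:emp}
W_n(B)=\sup\bigl\{(X_k-b_n)/a_n:\ k/n\in B\bigr\}
\end{equation}
of a stationary sequence, which we may always assume to be indexed by $\Z$.

We will also use the Markov--Kakutani theorem (Theorem V.10.6 in \cite{DS}): a commuting family of continuous affine self-maps of a nonempty compact convex subset of a Hausdorff locally convex space has a common fixed point.

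\section{A Markov chain of partial maxima}\label{s:chain}

In this section we describe all possible laws of the sequence $(M_1,M_2,\ldots)$ itself.

\begin{theorem}\label{t:discrete}
Let $Z=(Z_1,Z_2,\ldots)$ be a nondecreasing sequence of real random variables. There is a stationary sequence whose partial maxima have the law of $Z$ if and only if
\begin{equation}\label{e:dom}
P\bigl(Z_1\le x,\ (x\vee Z_{k+1})_{k\ge1}\in B\bigr)\le P\bigl((x\vee Z_k)_{k\ge1}\in B\bigr)
\end{equation}
for all $x\in\R$ and all Borel sets $B\subseteq\R^\N$.
\end{theorem}

The stationary sequence will be generated from right to left. At each step we remember only the partial maxima of the terms generated so far, and we put one new term in front of them. Condition \eqref{e:dom} is what allows us to choose this term without changing the law of what is remembered.

\begin{proof}
Suppose that $Z_k=M_k$. On the event $\{X_1\le x\}$ we have $x\vee Z_{k+1}=x\vee X_2\vee\cdots\vee X_{k+1}$, and \eqref{e:dom} follows from stationarity.

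For the converse, assume first that the $Z_k$ take values in a finite set $\{x_0<\cdots<x_q\}$ and that \eqref{e:dom} holds at $x_0,\ldots,x_{q-1}$. At $x_q$ it holds automatically, and we allow $x_q=\infty$. Let $E$ be the countable set of nondecreasing sequences with these values. Let $\mu$ be the law of $Z$, and put
\[
\nu_i=P\bigl(Z_1=x_i,\ (Z_{k+1})_{k\ge1}\in\cdot\,\bigr),\qquad
\pi_i(z)=(x_i\vee z_k)_{k\ge1},\quad z\in E.
\]
We write $\pi_i\rho$ for the image of a measure $\rho$ under $\pi_i$. Note that $\pi_i\nu_i=\nu_i$ and that $\pi_i\circ\pi_j=\pi_i$ for $j\le i$. Condition \eqref{e:dom} reads
\begin{equation}\label{e:dom2}
\pi_i(\nu_0+\cdots+\nu_i)\le\pi_i\mu,\qquad i=0,\ldots,q.
\end{equation}

We claim that there are nonnegative measures $\mu_0,\ldots,\mu_q$ on $E$ such that
\begin{equation}\label{e:split}
\mu_0+\cdots+\mu_q=\mu,\qquad \pi_i\mu_i=\nu_i\quad\text{for every }i.
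\end{equation}
This is a coupling problem of the kind treated by Strassen \cite{St}. Here the relations between the $\pi_i$ let us solve it one level at a time. Suppose that $\mu_j$, $j<i$, have been found, with $\pi_j\mu_j=\nu_j$ and $\rho_i:=\mu-\sum_{j<i}\mu_j\ge0$. Then $\pi_i\mu_j=\pi_i\pi_j\mu_j=\pi_i\nu_j$, however $\mu_j$ was chosen. By \eqref{e:dom2},
\[
\pi_i\rho_i=\pi_i\mu-\sum_{j<i}\pi_i\nu_j\ge\nu_i .
\]
So $\nu_i$ has a density $h_i$ with respect to $\pi_i\rho_i$ with $0\le h_i\le1$. The measure $\mu_i=(h_i\circ\pi_i)\,\rho_i$ satisfies $\mu_i\le\rho_i$ and $\pi_i\mu_i=\nu_i$, and the induction continues. At the end $\sum_i\mu_i\le\mu$, and both sides have mass one. This proves \eqref{e:split}.

Consider the Markov chain that moves from a state $z$ with $\mu(z)>0$ to the state
\[
(x_i,\ x_i\vee z_1,\ x_i\vee z_2,\ \ldots)\qquad\text{with probability }\mu_i(z)/\mu(z),\quad i=0,\ldots,q.
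\]
If it starts with the law $\mu$, its law after one step is $\sum_i\delta_{x_i}\otimes\pi_i\mu_i=\sum_i\delta_{x_i}\otimes\nu_i=\mu$. Let $(V_n,\ n\in\Z)$ be the stationary chain with marginal law $\mu$, and let $X_n=V_{-n}(1)$ be the first coordinate of $V_{-n}$. The sequence $(X_n)$ is stationary, and $V_{-n}(k+1)=X_n\vee V_{-n-1}(k)$. By induction on $k$,
\[
V_{-n}(k)=X_n\vee\cdots\vee X_{n+k-1}.
\]
Hence $(M_1,M_2,\ldots)=V_{-1}$ has the law $\mu$.

In the general case let $S_N=(2^{-N}\Z\cap[-N,N])\cup\{\infty\}$, and let $\varphi_N(z)$ be the smallest element of $S_N$ that is at least $z$. For $x\in S_N$, the inequalities $\varphi_N(z)\le x$ and $z\le x$ are equivalent, and $x\vee\varphi_N(z)=\varphi_N(x\vee z)$. Therefore $(\varphi_N(Z_k))_{k\ge1}$ satisfies \eqref{e:dom} at the finite points of $S_N$, and it has the law of the partial maxima of a stationary sequence $X^{(N)}$. Any subsequential weak limit $X$ of $X^{(N)}$ in the compact space $[-\infty,\infty]^\Z$ is stationary, and its partial maxima have the law of $Z$. It is real valued because $X_1\eid Z_1$.
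\end{proof}

\section{Extension to a random sup measure}\label{s:ext}

For a process $Y$ and a level $x\in\R$, define the passage time and, when it is finite, the path after the passage:
\[
T_x=\inf\{t>0:\ Y(t)>x\},\qquad \Theta_x=\bigl(Y(T_x+t),\ t>0\bigr)\in\D .
\]
We say that $Y$ has \emph{concave passage times} if for every $x\in\R$ and every measurable $B\subseteq\D$ the function
\begin{equation}\label{e:Phi}
\Phi_{x,B}(t)=P(T_x\le t,\ \Theta_x\in B)
\end{equation}
is concave on $(0,\infty)$. In other words, the conditional law of $T_x$ given $\Theta_x$ has a nonincreasing density on $(0,\infty)$, and possibly an atom at $0$.

\begin{theorem}\label{t:ext}
For any process $Y$ the following statements are equivalent.
\begin{enumerate}
\item[(a)] $Y$ has stationary max-increments.
\item[(b)] $Y$ has concave passage times.
\item[(c)] Some stationary random sup measure $W$ extends $Y$.
\end{enumerate}
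If they hold and $Y$ is self-affine, then $W$ can be chosen to be self-affine with the same group.
\end{theorem}

Before proving this theorem we draw its two main consequences. The first settles the question raised in \cite{LS}. In that paper processes are indexed by $t\ge0$, the relation \eqref{e:smi} includes $t=0$, and no regularity of the paths is assumed. We state the result in that setting, leaving out the trivial case $H=0$, where the process is constant on $(0,\infty)$.

\begin{corollary}\label{c:LS}
Let $(Y(t),\ t\ge0)$ be $H$-self-similar, $H>0$, with stationary max-increments. Then some nonnegative, stationary and $H$-self-similar random sup measure extends $Y$.
\end{corollary}

\begin{proof}
Self-similarity gives $Y(0)=0$. By \eqref{e:smi}, the pair $(Y(r),Y(r+t))$ then has the law of $(Y(r)\vee0,\ Y(r)\vee Y^{(r)}(t))$. Hence $0\le Y(r)\le Y(r+t)$ almost surely. Since the law of $Y(t)$ is continuous in $t$, the process is continuous in probability and has a version in $\D$. Apply Theorem~\ref{t:ext}. The resulting $W$ is almost surely nonnegative on all intervals with distinct rational endpoints, and so, by upper semicontinuity, on all nonempty sets.
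\end{proof}

The second consequence is the description of the limits.

\begin{theorem}\label{t:types}
For a proper process $Y$ the following statements are equivalent.
\begin{enumerate}
\item[(i)] $Y$ is the limit in \eqref{e:conv} for some stationary sequence and some $(a_n)$, $(b_n)$.
\item[(ii)] $Y$ is self-affine and has concave passage times.
\item[(iii)] $Y$ is self-affine and has stationary max-increments.
\item[(iv)] Some stationary self-affine random sup measure extends $Y$.
\end{enumerate}
\end{theorem}

\begin{proof}
The last three statements are equivalent by Theorem~\ref{t:ext}. Suppose that (i) holds. Then $Y$ is self-affine by Proposition~\ref{p:lamperti}. By Proposition~\ref{p:limit}, any subsequential limit of the sup measures \eqref{e:emp} is stationary and extends $Y$. Theorem~\ref{t:ext} now gives (ii).

If (iv) holds, take $X_k=W((k-1,k])$. The process $\gamma_n^{-1}(M_{\lfloor nt\rfloor})$, $t\ge1/n$, has the law of $Y(\lfloor nt\rfloor/n)$, $t\ge1/n$, and (i) follows.
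\end{proof}

\begin{remark}
The set $B$ in \eqref{e:Phi} cannot be dropped. Let $Y(t)=t/\xi$ with $\xi$ standard exponential. This process is self-similar, and each $Y(t)$ and each $T_x$ has the same law as for the classical process $Z_1$. However, $\Theta_x$ determines $T_x$. Therefore $Y$ is not a limit in \eqref{e:conv}.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:ext}]
If (c) holds, then (a) holds with $Y^{(r)}(t)=W((r,r+t])$.

Assume (a). Fix $x$ and $B$, write $\Phi=\Phi_{x,B}$, and let $0<a<b$ and $r>0$. The difference $\Phi(b+r)-\Phi(a+r)$ is the probability that the path $Y(r+\cdot)$ passes over $x$ at a time in $(a,b]$ and that its path after the passage is in $B$. By \eqref{e:smi} we may replace $Y(r+\cdot)$ by $Y(r)\vee Y^{(r)}$. If the latter path has a positive passage time, then $Y(r)\le x$. In that case its passage time and its path after the passage are those of $Y^{(r)}$. Consequently,
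\begin{equation}\label{e:incr}
\Phi(b+r)-\Phi(a+r)\le\Phi(b)-\Phi(a).
\end{equation}
The choice $r=b-a$ shows that $\Phi$ is midpoint concave. Being monotone, it is concave. This proves (b).

Assume (b), so that \eqref{e:incr} holds for all $B$. Fix $x$ and $h>0$. The sets $(a,b]\times B$ form a semiring generating the $\sigma$-field of $(0,\infty)\times\D$. Hence \eqref{e:incr} with $r=h$ extends to the inequality of measures
\begin{equation}\label{e:measineq}
P\bigl(h<T_x<\infty,\ (T_x-h,\Theta_x)\in\cdot\,\bigr)\le P\bigl(0<T_x<\infty,\ (T_x,\Theta_x)\in\cdot\,\bigr).
\end{equation}
For $s>0$ and $\theta\in\D$ with $\theta\ge x$, let $\Psi(s,\theta)$ be the path equal to $x$ for $t<s$, to $\theta(0+)$ for $t=s$, and to $\theta(t-s)$ for $t>s$. Then
\[
x\vee Y=\Psi(T_x,\Theta_x)\ \text{ if }0<T_x<\infty,\qquad
x\vee Y(h+\cdot)=\Psi(T_x-h,\Theta_x)\ \text{ if }h<T_x<\infty .
\]
If $T_x=\infty$, both paths are identically equal to $x$. Further, $Y(h)\le x$ implies $T_x\ge h$, and $P(T_x=h)=0$ because a concave function on $(0,\infty)$ is continuous. It follows from \eqref{e:measineq} that
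\[
P\bigl(Y(h)\le x,\ x\vee Y(h+\cdot)\in\cdot\,\bigr)\le P(x\vee Y\in\cdot\,).
\]
In particular the sequence $Z_k=Y(kh)$ satisfies \eqref{e:dom}.

Take $h=2^{-n}$, let $(X^{(n)}_k,\ k\in\Z)$ be the stationary sequence given by Theorem~\ref{t:discrete}, and put $W_n(B)=\sup\{X^{(n)}_k:\ k2^{-n}\in B\}$. The processes $W_n((0,t])$ and $Y(t)$ have the same law on the positive multiples of $2^{-n}$. Since $\SM$ is compact, $(W_n)$ has a subsequential limit $W$. By Proposition~\ref{p:limit}, $W$ is stationary, and $W((0,t])$ and $Y(t)$ have the same finite-dimensional distributions at dyadic times. By right continuity $W$ extends $Y$. This proves (c).

Finally, let $Y$ be self-affine, and let $\mathcal K$ be the set of laws of the stationary random sup measures that extend $Y$. This set is nonempty and convex. It is weakly closed by Proposition~\ref{p:limit}(b), and hence compact. The maps
\[
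S_c\,m=\gamma_c^{-1}\circ m(c\,\cdot),\qquad c>0,
\]
are commuting homeomorphisms of $\SM$. If $W$ is stationary and extends $Y$, then $S_cW$ is stationary and, by \eqref{e:sa}, extends $Y$. Thus the $S_c$ induce commuting continuous affine self-maps of $\mathcal K$. By the Markov--Kakutani theorem they have a common fixed point, which is the law of a stationary self-affine extension.
\end{proof}

\section{The length of memory}\label{s:memory}

The sequence $W((k-1,k])$ used in the proof of Theorem~\ref{t:types} can be very strongly dependent. It need not even be ergodic; see \cite{DW}. We now ask how little dependence is enough.

A \emph{Bernoulli shift} is a sequence $X_k=f(\varepsilon_k,\varepsilon_{k-1},\ldots)$, where the $\varepsilon_k$ are i.i.d.\ elements of a Polish space and $f$ is a measurable real function. Such a sequence is stationary and mixing in the sense of ergodic theory. With $(\varepsilon_k')$ an independent copy of $(\varepsilon_k)$, let
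\[
\delta_n=P\bigl(f(\varepsilon_0,\varepsilon_{-1},\ldots)\ne f(\varepsilon_0,\ldots,\varepsilon_{-n+1},\varepsilon'_{-n},\varepsilon'_{-n-1},\ldots)\bigr).
\]
This is a coupling coefficient in the spirit of \cite{Wu}. For a positive sequence $r=(r_n)$, let $\mathcal L(r)$ be the class of proper limits in \eqref{e:conv} that come from Bernoulli shifts with $\delta_n\le r_n$ for all large $n$. We call a proper limit \emph{classical} if it comes from an i.i.d.\ sequence.

\begin{theorem}\label{t:memory}
\emph{(a)} If $\liminf nr_n=0$, then $\mathcal L(r)$ consists of the classical limits.

\emph{(b)} If $nr_n\to\infty$, then $\mathcal L(r)$ consists of all the processes described in Theorem~\ref{t:types}. Each of them can be obtained with convergence in the $J_1$-topology of $D[a,b]$ for all $0<a<b<\infty$.

\emph{(c)} If $0<\liminf nr_n<\infty$, then $\mathcal L(r)$ lies strictly between these two classes. In particular, it does not contain $Z_{\alpha,\beta}$ for $0<\beta<1/2$.
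\end{theorem}

The main assertion is (b). It rests on the following construction.

\begin{proposition}\label{p:constr}
Let $W$ be a stationary random sup measure, with values in $[0,\infty]$ on nonempty sets, such that $W(c\,\cdot)\eid cW$ for all $c>0$. Let $nr_n\to\infty$. There is a Bernoulli shift with values in $[1,\infty)$ such that $\delta_n\le r_n$ for all large $n$ and, for all $0<a<b<\infty$,
\[
\bigl(n^{-1}M_{\lfloor nt\rfloor},\ a\le t\le b\bigr)\Rightarrow\bigl(W((0,t]),\ a\le t\le b\bigr)
\]
in the $J_1$-topology for $[0,\infty]$-valued paths.
\end{proposition}

The sequence will be a maximum of layers. Each layer displays a copy of $W$, sampled on a grid of random mesh and truncated at the mesh of the next layer. The meshes are spread out on the logarithmic scale, so a given $n$ is unlikely to be comparable to any of them. As a result, only one layer is visible at scale $n$.

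\begin{proof}
\emph{The construction.} Choose integers $2\le q_1\le q_2\le\cdots$ tending to infinity so slowly that
\begin{equation}\label{e:q}
36\,q_{l+2}^4\le\inf_{n\ge2^l}nr_n\qquad\text{for all large }l.
\end{equation}
Put $s_1=2$, $s_{j+1}=q_js_j$ and $p_j=1/s_{j+3}$. Let $\varepsilon_k=(B_{j,k},G_{j,k},W_{j,k})_{j\ge1}$, where all the components are independent, $B_{j,k}$ is Bernoulli with mean $p_j$, $W_{j,k}\eid W$, and $P(G_{j,k}=g)$ is proportional to $1/g$ on the integers $s_j\le g<s_{j+1}$. The sum of $1/g$ over this range is at least $\log q_j$. Hence for all $n$ and $L>1$,
\begin{equation}\label{e:spread}
P(n/L\le G_{j,k}\le nL)\le\frac{1+2\log L}{\log q_j}.
\end{equation}

Let $\tau_j(k)=\max\{i\le k:\ B_{j,i}=1\}$ and $g_j(k)=G_{j,\tau_j(k)}$. Note that $g_j(k)$ increases with $j$. Call $k$ \emph{$j$-active} if $k-\tau_j(k)$ is a positive multiple of $g_j(k)$. In that case put, with $\tau=\tau_j(k)$ and $g=g_j(k)$,
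\[
\xi_j(k)=W_{j,\tau}\bigl((k-\tau-g,\ k-\tau]\bigr)\wedge g_{j+1}(k),
\]
and otherwise put $\xi_j(k)=0$. Define
\[
X_k=1\vee\sup_{j\ge1}\xi_j(k).
\]
The variable $k-\tau_j(k)$ is geometric and independent of $g_j(k)$, so
\begin{equation}\label{e:active}
P\bigl(k\text{ is $j$-active}\mid g_j(k)=g\bigr)=\sum_{i\ge1}p_j(1-p_j)^{ig}\le\frac1g\le\frac1{s_j}.
\end{equation}
Thus $k$ is almost surely $j$-active for only finitely many $j$, and $X_k<\infty$.

\emph{The coupling coefficient.} The variable $\xi_j(0)$ can be changed by the resampling only if $\tau_j(0)\wedge\tau_{j+1}(0)\le-n$. This event is itself unaffected by the resampling. In addition, $0$ has to be $j$-active before or after the resampling. By the calculation in \eqref{e:active} and the independence of the layers,
\begin{align*}
P\bigl(0\text{ is $j$-active},\ \tau_j(0)\le-n\bigr)&\le(1-p_j)^n(p_j+s_j^{-1})\le2s_j^{-1}e^{-np_{j+1}},\\
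P\bigl(0\text{ is $j$-active},\ \tau_{j+1}(0)\le-n\bigr)&\le s_j^{-1}e^{-np_{j+1}}.
\end{align*}
Writing $u_j=np_{j+1}=n/s_{j+4}$, we obtain
\[
n\delta_n\le6\sum_{j\ge1}\frac n{s_j}\,e^{-u_j}.
\]
Let $l=l(n)$ be defined by $s_l\le n<s_{l+1}$. The terms with $j\ge l$ add up to at most $2n/s_l\le2q_l$. For $j<l$, the $j$th term is
\[
\frac{s_{j+4}}{s_j}\,u_je^{-u_j}\le q_{l+2}^4\min(u_j,1/u_j).
\]
Since $u_{j+1}\le u_j/2$, these terms add up to at most $4q_{l+2}^4$. Hence $n\delta_n\le36q_{l+2}^4$. As $n\ge s_l\ge2^l$, \eqref{e:q} gives $\delta_n\le r_n$ for large $n$.

\emph{The visible layer.} Let $n$ be large. Put $J=l$ if $g_l(0)\le n$, and $J=l-1$ otherwise. Write $g=g_J(0)$ and $g'=g_{J+1}(0)$, so that $g\le n<g'$. By \eqref{e:spread} for $j=l-1,l,l+1$,
\begin{equation}\label{e:sep}
g/n\to0\quad\text{and}\quad g'/n\to\infty\qquad\text{in probability.}
\end{equation}
Let $E_n$ be the event that the following two conditions hold for all $1\le k\le nb$:
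\begin{enumerate}
\item[(1)] $B_{j,k}=0$ for every $j\ge l-1$;
\item[(2)] $k$ is not $j$-active for any $j>J$.
\end{enumerate}
We claim that $P(E_n)\to1$. Condition (1) fails with probability at most $2nb/s_{l+2}\le2b/q_{l+1}$. By \eqref{e:active}, the same bound applies to the failure of (2) for some $j\ge l+2$. It remains to consider $j\in\{l,l+1\}$ with $j>J$. Under (1) we then have $g_j(k)=g_j(0)\ge g'$. By \eqref{e:active}, the probability that some $k\in[1,nb]$ is $j$-active with $g_j(k)>Ln$ is at most $b/L$. So $\limsup P(E_n^c)\le2b/L$ by \eqref{e:sep}. Since $L$ is arbitrary, the claim follows.

\emph{Convergence.} Let $\tau=\tau_J(0)$, and let $\sigma$ be the largest nonpositive element of $\{\tau,\tau+g,\tau+2g,\ldots\}$. Then $-g<\sigma\le0$. Define
\[
Y_n(t)=\frac1n\,W_{J,\tau}\bigl((\sigma-\tau,\ \sigma-\tau+nt]\bigr),\qquad
\lambda_n(t)=\frac gn\Bigl\lfloor\frac{nt-\sigma}g\Bigr\rfloor,
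\]
with $Y_n(0)=0$. Note that $|\lambda_n(t)-t|\le g/n$. The variables $J,\tau,\sigma$ and $g$ are functions of the $B$'s and the $G$'s. By the stationarity and the scaling of $W$, the process $Y_n$ is therefore independent of $\lambda_n$ and has the law of $(W((0,t]),\ t>0)$.

On $E_n$, consider the times $1\le k\le nb$. The layers above $J$ vanish there, and the layers below $J$ are bounded by $g$. The $J$-active times are $\sigma+g,\sigma+2g,\ldots$, and they display the values of $W_{J,\tau}$ on adjacent intervals, truncated at $g'$. Hence
\[
Y_n(\lambda_n(t))\wedge\frac{g'}n\ \le\ \frac{M_{\lfloor nt\rfloor}}n\ \le\ Y_n(\lambda_n(t))\vee\frac gn,\qquad a\le t\le b.
\]
By \eqref{e:sep}, the uniform distance between $n^{-1}M_{\lfloor n\cdot\rfloor}$ and $Y_n\circ\lambda_n$, in any metric for the compact space $[0,\infty]$, tends to zero in probability.

Now let $y$ be a fixed c\`adl\`ag path that is continuous at $a$ and $b$. Then $y\circ\lambda\to y$ in the $J_1$-topology on $[a,b]$ as the nondecreasing right-continuous function $\lambda$ tends uniformly to the identity. Indeed, if $y$ is a step function, $y\circ\lambda$ eventually takes the same successive values and its jump times converge. The general case follows by uniform approximation. By Proposition~\ref{p:limit}(a), almost every path of $Y_n$ is continuous at $a$ and $b$. Since $Y_n$ has a fixed law and is independent of $\lambda_n$, the $J_1$-distance between $Y_n\circ\lambda_n$ and $Y_n$ tends to zero in probability. This completes the proof.
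\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:memory}]
We begin with (b). Let $Y$ be as in Theorem~\ref{t:types}, with a stationary self-affine extension $W$. For the groups in \eqref{e:groups} define, respectively,
\[
\psi(z)=x_*+z^H\ \ (H>0),\qquad\psi(z)=x_*-z^H\ \ (H<0),\qquad\psi(z)=\kappa\log z .
\]
Then $\psi$ is an increasing homeomorphism of $[0,\infty]$ onto a closed interval $I\subseteq[-\infty,\infty]$, and $\gamma_c(\psi(z))=\psi(cz)$. If $H>0$ and $x<x_*$, then for $c<1$ we have $P(Y(t)\le x)\le P(\gamma_c(Y(t))\le x)$, which tends to $0$ as $c\to0$. If $H<0$ and $x>x_*$, letting $c\to\infty$ shows in the same way that $P(Y(t)\ge x)=0$. Thus $Y$ takes values in $I$, and so does $W$ on nonempty sets.

Apply Proposition~\ref{p:constr} to $\psi^{-1}\circ W$. It gives a sequence $(\tilde X_k)$ with partial maxima $\tilde M_n$. The real sequence $X_k=\psi(\tilde X_k)$ has the same coefficients $\delta_n$, and
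\[
\gamma_n^{-1}(M_{\lfloor nt\rfloor})=\psi\bigl(n^{-1}\tilde M_{\lfloor nt\rfloor}\bigr).
\]
Part (b) follows by the continuous mapping theorem.

For the other two parts we use a standard estimate. Let $I_1,\ldots,I_K$ be finite sets of integers at mutual distances at least $n$, and let $A_i\in\sigma(X_k,\ k\in I_i)$. Then
\begin{equation}\label{e:block}
\Bigl|P\Bigl(\bigcap_{i=1}^KA_i\Bigr)-\prod_{i=1}^KP(A_i)\Bigr|\le2\delta_n\sum_{i=1}^K|I_i| .
\end{equation}
To see this, resample in each $X_k$ the innovations with index at most $k-n$, using independent copies for different $k$. Each variable changes with probability $\delta_n$, and the $K$ groups become independent.

In case (a), choose $n_j\to\infty$ and $N_j$ with $N_j/n_j\to\infty$ and $N_j\delta_{n_j}\to0$. Let $W$ be a limit of the sup measures \eqref{e:emp} along a subsequence of $(N_j)$. By Proposition~\ref{p:limit}, it is stationary and extends $Y$. By \eqref{e:block}, its values on disjoint compact intervals of positive length are independent. Monotone limits and Proposition~\ref{p:limit}(a) extend this to disjoint intervals $(s,t]$. If $F$ is the distribution function of $Y(1)$, it follows that $W((s,t])$ has distribution function $F^{t-s}$. So $Y$ is the classical extremal process generated by $F$, and $F$ is max-stable by Proposition~\ref{p:lamperti}. Conversely, an i.i.d.\ sequence has $\delta_n=0$.

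In case (c), we first exhibit a nonclassical limit. Let $\varepsilon_k=(U_k,B_k)$ have independent components, with $P(U_k>u)=1/u$ for $u\ge1$ and $B_k$ Bernoulli with mean $p>0$. Put
\[
X_k=U_k\vee\max\{U_j:\ B_j=1,\ j+\lfloor U_j\rfloor=k\}.
\]
Then $\delta_n\le2pP(U_0\ge n)=2p/n$, which is eventually below $r_n$ if $p$ is small. The points $(j/n,U_j/n,B_j)$ converge to a Poisson process of points $(s,u,B)$, with mean measure $ds\,u^{-2}du$ and independent Bernoulli marks. The points with $U_j>Ln$ affect $M_{\lfloor nt\rfloor}$ with probability at most $2t/L$. Hence \eqref{e:conv} holds with $a_n=n$, $b_n=0$ and
\[
Y(t)=\sup\{u:\ s\in(0,t],\text{ or }B=1\text{ and }s+u\in(0,t]\}.
\]
For this process
\[
-\log P(Y(t)\le x)=\int_x^\infty\bigl(t+p\min(t,u)\bigr)u^{-2}\,du,\qquad x>0.
\]
This is not linear in $t$, so $Y$ is not classical.

Finally, the process $Z_{\alpha,\beta}$, $0<\beta<1/2$, is self-similar with stationary max-increments \cite{OS}, so it belongs to the class of Theorem~\ref{t:types}. Suppose that it is the limit for a Bernoulli shift with $n\delta_n\le C$ along a subsequence, where $C\ge1$. Let $\eta=1/(4CK)$. Apply \eqref{e:block} to the blocks $I_i=2(i-1)n+\{1,\ldots,\lfloor\eta n\rfloor\}$, $i=1,\ldots,K$, which lie in $[1,2Kn]$. In the limit,
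\[
P\bigl(Z_{\alpha,\beta}(2K)\le x\bigr)\le P\bigl(Z_{\alpha,\beta}(\eta)\le x\bigr)^K+\tfrac12 .
\]
We have $P(Z_{\alpha,\beta}(t)\le x)=\exp(-t^\beta x^{-\alpha})$. With $x^{-\alpha}=K^{-1/2}$ the inequality becomes
\[
\exp\bigl(-2^\beta K^{\beta-1/2}\bigr)\le\exp\bigl(-(4C)^{-\beta}K^{1/2-\beta}\bigr)+\tfrac12,
\]
which is false for large $K$.
\end{proof}

\section{Two classes of limiting processes}\label{s:classes}

A positive process $Y$ is \emph{$\alpha$-Fr\'echet} if each variable $\max_jc_jY(t_j)$, with finitely many $c_j>0$, has a distribution function of the form $\exp(-\sigma^\alpha x^{-\alpha})$, $x>0$. The examples in \cite{LS} are maxima over Poisson families of functions whose mean measure is invariant under shifts and homogeneous under scaling. Poisson representations of max-stable sup measures are standard; see \cite{MS}. Corollary~\ref{c:LS}, however, does not say that a Fr\'echet process has a max-stable extension. We show that it does, so that Poisson constructions of this kind yield the entire class.

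Let $\SM_0$ be the set of sup measures that are nonnegative on all nonempty sets and positive on some set. It is locally compact: the sets $\{m\in\SM_0: m([-k,k])\ge1/k\}$ are compact, and their interiors cover $\SM_0$.

\begin{theorem}\label{t:frechet}
Let $\alpha,H>0$. A process $Y$ is $\alpha$-Fr\'echet and $H$-self-similar with stationary max-increments if and only if
\begin{equation}\label{e:poisson}
\bigl(Y(t),\ t>0\bigr)\eid\Bigl(\sup_i m_i((0,t]),\ t>0\Bigr),
\end{equation}
where $(m_i)$ is a Poisson process on $\SM_0$ whose mean measure $\nu$ has the following properties:
\begin{enumerate}
\item[(i)] $\nu$ is shift invariant, and $0<\nu\{m:m((0,1])>1\}<\infty$;
\item[(ii)] $\nu(uA)=u^{-\alpha}\nu(A)$ for all Borel sets $A$ and all $u>0$;
\item[(iii)] $\nu$ is invariant under the maps $m\mapsto c^{-H}m(c\,\cdot)$, $c>0$.
\end{enumerate}
In this case $\sup_im_i$ is a stationary, $H$-self-similar and max-stable extension of $Y$.
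\end{theorem}

\begin{proof}
Suppose that (i)--(iii) hold. Only finitely many $m_i$ exceed a given positive level on a given compact set, so $W=\sup_im_i$ is a random sup measure. Properties (i), (ii) and (iii) make it stationary, $\alpha$-Fr\'echet and self-similar, respectively.

Conversely, let $Y$ have the stated properties. For vectors $\mathbf t,\mathbf x\in(0,\infty)^d$, $d\ge1$, put
\[
A(\mathbf t,\mathbf x)=\{m:\ m((0,t_j])>x_j\text{ for some }j\},\qquad
I(\mathbf t,\mathbf x)=-\log P\bigl(Y(t_j)\le x_j\text{ for all }j\bigr).
\]
The function $I$ is continuous, since $Y$ is continuous in probability and has continuous marginal laws. It satisfies
\begin{equation}\label{e:Iscale}
I(\mathbf t,u\mathbf x)=u^{-\alpha}I(\mathbf t,\mathbf x),\qquad I(c\mathbf t,c^H\mathbf x)=I(\mathbf t,\mathbf x).
\end{equation}
Let $\mathcal N$ be the convex set of shift invariant Radon measures $\nu$ on $\SM_0$ such that $\nu(A(\mathbf t,\mathbf x))=I(\mathbf t,\mathbf x)$ for all $\mathbf t,\mathbf x$.

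Suppose that $\nu_n$ are shift invariant Radon measures with $\nu_n(A(\mathbf t,\mathbf x))\to I(\mathbf t,\mathbf x)$ for all $\mathbf t,\mathbf x$. We claim that a subsequence converges vaguely to an element of $\mathcal N$. Each compact set is contained in a shift of some $A(\mathbf t,\mathbf x)$, so a subsequence has a vague limit $\nu$, and $\nu$ is shift invariant. For small $\eta>0$, the set $A(\mathbf t,\mathbf x)$ contains the compact set
\[
\{m:\ m([\eta,t_j])\ge x_j+\eta\text{ for some }j\}
\]
and is contained in the open set
\[
\{m:\ m((0,t_j+\eta))>x_j\text{ for some }j\}.
\]
The former contains a shift of $A(\mathbf t-\eta,\mathbf x+\eta)$, and the latter is contained in $A(\mathbf t+\eta,\mathbf x)$. Therefore
\[
I(\mathbf t-\eta,\mathbf x+\eta)\le\nu(A(\mathbf t,\mathbf x))\le I(\mathbf t+\eta,\mathbf x),
\]
and the claim follows on letting $\eta\to0$.

The claim shows that $\mathcal N$ is vaguely compact. It also shows that $\mathcal N$ is nonempty. Indeed, take $W$ from Theorem~\ref{t:ext}, nonnegative as in Corollary~\ref{c:LS}, and let $\nu_n$ be the restriction of $nP(n^{-1/\alpha}W\in\cdot\,)$ to $\SM_0$. Then
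\[
\nu_n(A(\mathbf t,\mathbf x))=n\bigl(1-e^{-I(\mathbf t,\mathbf x)/n}\bigr)\to I(\mathbf t,\mathbf x).
\]
By \eqref{e:Iscale}, the maps $\nu\mapsto u^\alpha\nu(u\,\cdot)$ and the maps induced by $m\mapsto c^{-H}m(c\,\cdot)$ preserve $\mathcal N$. They are continuous and affine, and they commute. The Markov--Kakutani theorem gives a $\nu\in\mathcal N$ satisfying (i)--(iii). For this $\nu$, \eqref{e:poisson} holds by the definition of $\mathcal N$.
\end{proof}

We conclude with a class in which the criterion of Theorem~\ref{t:types} reduces to a single inequality. Let $\rho$ be a measure on $(0,\infty)$ with $\int\log(1+w)\,\rho(dw)<\infty$, and let $d\ge0$, where $\rho$ and $d$ are not both zero. Let $((v_i,w_i))$ be a Poisson process on $(0,\infty)^2$ with mean measure $v^{-1}dv\,\rho(dw)$, and define
\begin{equation}\label{e:sato}
S(x)=dx+\sum_{i:\,v_i\le x}v_iw_i,\qquad Y(t)=\inf\{x>0:\ S(x)>t\}.
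\end{equation}
This is the general form of a nonzero nondecreasing $1$-self-similar process $S$ with independent increments; see \cite{JPY}. Its inverse $Y$ is $1$-self-similar as well. When $d=0$, the process $Y$ visits the record values $v_i$ and stays at $v_i$ for the time $v_iw_i$. If, moreover, $\rho$ is the standard exponential law, then $Y$ is the classical process $Z_1$; see Chapter~4 of \cite{R}.

\begin{theorem}\label{t:sato}
The process $Y$ in \eqref{e:sato} is a proper limit in \eqref{e:conv} if and only if $d=0$ and $\rho((0,\infty))\le1$.
\end{theorem}

\begin{proof}
For $x\le0$ we have $T_x=0$. For $x>0$ we have $T_x=S(x)\eid xS(1)$, and
\[
\Theta_x(t)=\inf\{z>x:\ S(z)-S(x)>t\}
\]
is independent of $T_x$. So $Y$ has concave passage times if and only if the distribution function of $S(1)$ is concave on $(0,\infty)$. In that case $Y$ is proper. The shape of such self-decomposable laws is known \cite{SY}, and what we need can be checked directly. Put $\beta=\rho((0,\infty))$.

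Suppose that $d=0$ and $\beta\le1$. The largest $v_i$ in $(0,1]$, call it $V$, satisfies $P(V\le v)=v^\beta$. By the scale invariance of the Poisson process, $R=S(1)/V$ is independent of $V$. Hence
\[
P(S(1)\le t)=E\min\bigl(1,(t/R)^\beta\bigr),
\]
which is concave.

Conversely, concavity gives $P(S(1)\le t)\ge ct$ for $0<t\le1$ and some $c>0$. Therefore $d=0$, and $Ee^{-\theta S(1)}\ge c/(e\theta)$ for $\theta\ge1$. On the other hand,
\[
-\log Ee^{-\theta S(1)}=\int_0^\infty\rho(dw)\int_0^1\bigl(1-e^{-\theta vw}\bigr)\frac{dv}v .
\]
For each $w$ the inner integral is asymptotic to $\log\theta$ as $\theta\to\infty$. Dividing by $\log\theta$ and using Fatou's lemma gives $\beta\le1$. The result now follows from Theorem~\ref{t:types}.
\end{proof}

Thus the exponential holding times of the classical extremal process may be replaced by positive variables with any law satisfying $E\log(1+w)<\infty$, and the record values may be thinned, but their Poisson rate may not be increased. By Theorem~\ref{t:ext}, each of these processes extends to a stationary self-similar random sup measure. By Theorem~\ref{t:memory}, each is the limit of the partial maxima of a Bernoulli shift.

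\end{document}
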